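\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\PE}{\overline{\mathrm{Eff}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ddiv}{div}

\title{Pseudoeffective cones of \textit{T}-varieties of higher complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that all pseudoeffective cones of cycles on a projective $T$-variety $X$ of any complexity are rational polyhedral if this holds for its space of orbits of maximal dimension. The condition is necessary and sufficient for the polyhedrality of the equivariant cones of $X$. We prove polyhedrality for all Mori dream spaces of complexity two, where the bound on the complexity is optimal, and for all projective arrangement varieties.
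\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $T$-variety, that is, a normal complex variety on which a torus $T$ of dimension $n$ acts effectively, and let $c=\dim X-n$ be its complexity. Many questions about $X$ reduce to combinatorics and a question about a quotient of dimension $c$. Examples are the theory of polyhedral divisors \cite{AH} and the description of Cox rings in \cite{HS}, \cite{HHW}. In this paper we find such a reduction for the cones of effective cycles.

N\o dland \cite[Theorem 1.1]{No}, extending Scott's result on curves \cite{Sc}, proved that all pseudoeffective cones of a complete $T$-variety of complexity one are rational polyhedral. See also \cite[\S 18]{Ti} for unirational varieties of complexity at most one under a reductive group, and \cite{Bo}, \cite{DM} for later work on intersection theory in complexity one. For $c\geq 2$ some hypothesis is needed, since $X$ could be the product of a toric variety and an arbitrary normal variety of dimension $c$.

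Our hypothesis concerns the \emph{orbit space} $\Y=X_0/T$, where $X_0\subset X$ is the open set of points with finite stabilizer. It is a normal, possibly non-separated variety of dimension $c$. We consider the cones
\[ \Eff_k(X)\subset H_{2k}(X),\qquad \Eff^T_k(X)\subset H^T_{2k}(X),\qquad \Eff_j(\Y)\subset H_{2j}(\Y) \]
generated by subvarieties of $X$, invariant subvarieties of $X$, and subvarieties of $\Y$ (see Section \ref{section:preliminaries}). A bar denotes the closure. If $\PE_k(X)$ is rational polyhedral, then its image in the numerical group $N_k(X)$ is the usual pseudoeffective cone, which is therefore rational polyhedral too. Our first main result is the following.

\begin{theorem}\label{theorem:main}
For a projective $T$-variety $X$ of complexity $c$ the following are equivalent.
\begin{enumerate}
\item $\PE_j(\Y)$ is rational polyhedral for $0<j<c$.
\item $\PE{}^T_k(X)$ is rational polyhedral for all $k$.
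\item $\PE_k(P\times^T X)$ is rational polyhedral for all $k$ and all principal $T$-bundles $P$ over smooth projective toric varieties.
\end{enumerate}
In particular, (1) implies that $\PE_k(X)$ is rational polyhedral for all $k$. If $c\leq 2$, the implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for every complete $X$. All these statements also hold with $\Eff$ in place of $\PE$.
\end{theorem}

For $c=1$ condition (1) is empty, and we recover N\o dland's theorem. The new difficulty in higher complexity is that the fixed loci of subtori carry infinitely many families of invariant subvarieties, none of which is visible in $\Y$. We use equivariant localization to obtain their classes from those of subvarieties of $\Y$ by linear maps. These maps need not preserve effectivity, but they do so on suitable faces, which we cut out using Duistermaat--Heckman measures.

Our second main result treats complexity two. Here a projective $X$ has a \emph{limit quotient} $Y$, a normal projective surface dominating its GIT quotients (see Section \ref{section:two}).

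\begin{theorem}\label{theorem:two}
Let $X$ be a complete $T$-variety of complexity two.
\begin{enumerate}
\item[(a)] If $X$ has finitely generated class group and Cox ring, then for every $k$ the monoid of effective $k$-cycles modulo algebraic equivalence is generated by finitely many invariant subvarieties. In particular all $\PE_k(X)$ are rational polyhedral.
\item[(b)] If $X$ is projective, the conditions of Theorem \ref{theorem:main} hold if and only if $\PE_1(Y)$ is rational polyhedral.
\end{enumerate}
\end{theorem}

Part (a) applies to all Mori dream spaces of complexity two, hence by \cite{BCHM} to all varieties of Fano type of complexity two. In arbitrary complexity, Theorem \ref{theorem:main} applies to the arrangement varieties of \cite{HHW}, \cite{HW}, which generalize the rational $T$-varieties of complexity one.

\begin{theorem}\label{theorem:arr}
On a projective arrangement variety of any complexity, every cone $\Eff_k(X)$ is generated by finitely many invariant subvarieties.
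\end{theorem}

The examples in Section \ref{section:examples} show that these results are sharp in several directions. Theorem \ref{theorem:two}(a) fails for Fano manifolds of complexity three, by an example from \cite{DELV}. We show that it also fails in complexity two if $T$ is replaced by $\mathrm{SL}_2$, or if one only assumes that the cone of effective divisors of $X$ is polyhedral. Finally, Theorem \ref{theorem:main} fails for complete non-projective varieties of complexity three.

\section{Preliminaries on $T$-varieties}\label{section:preliminaries}

Varieties are irreducible, subvarieties are closed, and homology means Borel--Moore homology with real coefficients. We often use the following observation without comment. If finitely many cones have rational polyhedral closures, then so does the sum of their images under rational linear maps.

Let $M$ be the character lattice of $T\simeq(\C^*)^n$ and $N$ its dual. A \emph{$T$-space} is a reduced separated scheme of finite type over $\C$ with a $T$-action, not necessarily effective. A \emph{chart} is a non-empty invariant affine open subset. By \cite{Su}, normal $T$-spaces and their invariant subvarieties are covered by charts, and a projective $T$-variety embeds equivariantly in the space of lines $\p(V)$ of a representation $V$. An eigenfunction $g$ has weight $u\in M$ if $g(sx)=u(s)g(x)$ for $s\in T$. For $\lambda\in N$ we call $\langle u,\lambda\rangle$ its $\lambda$-weight, and we write $Z^\lambda$ for the fixed locus of $\lambda$ in $Z$.

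For a $T$-space $Z$ put $\EE_m=(\C^{m+1}\setminus 0)^n$ and $Z_m=\EE_m\times^TZ$. This is a locally trivial bundle over $(\p^m)^n$ with fiber $Z$. Equivariant homology is defined by
\[ H_i^T(Z)=H_{i+2nm}(Z_m),\qquad m\gg0, \]
see \cite{EG}, \cite{Br}. It has proper pushforwards, smooth pullbacks, and a long exact sequence for a closed invariant subset and its complement. Characters act through first Chern classes, lowering the degree by two. If $\dim Z\leq d$, then $H_i^T(Z)=0$ for $i>2d$, and the $d$-dimensional components of $Z$ form a basis of $H^T_{2d}(Z)$.

In a chart of $X_0$ all orbits are closed. The affine quotients of these charts glue to the geometric quotient $q\colon X_0\to\Y$, which is an affine morphism (see \cite{HS}). We define
\[ H_{2j}(\Y)=H^T_{2n+2j}(X_0), \]
and the class of a subvariety of $\Y$ is the equivariant class of its reduced preimage. For a separated open subset of $\Y$ this construction gives the usual homology, and the usual classes up to positive rational factors.

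\begin{lemma}[\cite{Hi}, \cite{FMSS}]\label{lemma:degenerate}
Let a connected solvable linear algebraic group act on a complete variety. Then every effective cycle is rationally equivalent to an effective sum of invariant subvarieties.
\end{lemma}

The next two lemmas are also standard.

\begin{lemma}\label{lemma:strata}
Every $T$-space $Z$ is a finite disjoint union of invariant strata $S\simeq T/K\times Q$, each open in the union of itself and the later ones. Here $K\subset T$ is a closed subgroup and $Q$ is a smooth variety with trivial action. If $Z$ is complete, we may assume that the closures of the orbits in each stratum are algebraically equivalent and have the same equivariant class.
\end{lemma}

\begin{proof}
By Noetherian induction it suffices to find one open stratum. Take a smooth irreducible chart and let $K$ be the kernel of the action on it. Choose rational eigenfunctions whose weights form a basis of the character lattice of $T/K$. On the open set $S$ where they are invertible they define an equivariant morphism $S\to T/K$. So $S\simeq T/K\times Q$, where $Q$ is a fiber.

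Let $\Gamma\subset Z\times Q$ be the closure of the graph of $S\to Q$. After shrinking $Q$, the morphism $\Gamma\to Q$ is flat and the fibers of $\Gamma\setminus S$ have dimension less than $\dim T/K$. The cycles of the fibers of $\Gamma$ are then the orbit closures. The families $\Gamma\to Q$ and $\Gamma_m\to Q$ give the last statement.
\end{proof}

\begin{lemma}\label{lemma:cover}
If $X$ is projective, then $\Y$ is a finite union of projective open subsets.
\end{lemma}

\begin{proof}
Embed $X\subset\p(V)$. The weights occurring in a point $x$ span a polytope of dimension $\dim Tx$, and only finitely many polytopes arise. Given $x\in X_0$, choose a rational point $u$ of its polytope which lies in none of the polytopes of dimension less than $n$. The points whose polytope contains $u$ form the semistable locus for the linearization twisted by $u$. This open set contains $x$, lies in $X_0$, and has a projective quotient.
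\end{proof}

\section{Subvarieties of $T$-varieties}\label{section:subvarieties}

From now on $X$ is a complete $T$-variety of complexity $c$, stratified as in Lemma \ref{lemma:strata}. We fix a finite set $\Lambda=-\Lambda$ of primitive elements of $N$ such that every infinite stabilizer contains one of them. Thus $X\setminus X_0=\bigcup_{\lambda\in\Lambda}X^\lambda$.

An invariant subvariety $Z$ has \emph{type} $(r,j)$ if its general orbit has dimension $r$ and codimension $j$. Then $Z$ is the closure of $T/K\times Q'$ for a unique stratum $T/K\times Q$ and a subvariety $Q'\subset Q$, where $r=\dim T/K$ and $j=\dim Q'$. The \emph{complexity} $j$ is also the transcendence degree of $\C(Z)^T$.

We first recall the source of a one-parameter subgroup \cite{BB}, in a form which allows singularities. Call a chart \emph{$\lambda$-positive} if it has no non-zero regular function of negative $\lambda$-weight.

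\begin{lemma}\label{lemma:source}
Let $Z$ be an invariant subvariety of $X$ or the normalization of one, and let $\lambda\in N$. There is an irreducible connected component $Z_\lambda$ of $Z^\lambda$ such that a chart meets $Z_\lambda$ if and only if it is $\lambda$-positive. On the union $U$ of these charts, $\pi(x)=\lim_{s\to0}\lambda(s)x$ defines an equivariant retraction $\pi\colon U\to Z_\lambda$. On a chart $\Spec A$ it is given by the inclusion $A_0\subset A$ of the functions of $\lambda$-weight zero.
\end{lemma}

\begin{proof}
A point of a chart has its limit in that chart exactly when all functions of negative $\lambda$-weight vanish at it. Since $Z$ is complete, every point has a limit, and a chart containing the limit contains the point. Hence a finite cover by charts has a $\lambda$-positive member.

The fixed locus of a $\lambda$-positive chart $\Spec A$ is the irreducible variety $\Spec A_0$, and the limit map is given by $A_0\subset A$. All these fixed loci have the same closure $Z_\lambda$, namely the closure of the set of limits of general points. A chart meeting $Z_\lambda$ contains the limits of general points, so it is $\lambda$-positive. In particular $Z_\lambda$ is open in $Z^\lambda$.
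\end{proof}

We call $Z_\lambda$ the \emph{source} and $Z_{-\lambda}$ the \emph{sink} of $Z$. If $\lambda$ acts non-trivially on $Z$, no chart is positive for both $\lambda$ and $-\lambda$, so the source and the sink are disjoint.

\begin{lemma}\label{lemma:complexity}
If $W\subset Z$ are invariant subvarieties, the complexity of $W$ is at most that of $Z$. If $W\neq X$ has complexity $c$, then $W=X_\lambda$ for a primitive $\lambda\in N$, and $\C(X)^T=\pi^*\C(W)^T$.
\end{lemma}

\begin{proof}
Let $\Spec A$ be a chart of $Z$ meeting $W$, and let $\mathfrak p$ be the ideal of $W$. An invariant rational function on $W$ is a quotient of two eigenfunctions in $A/\mathfrak p$ of equal weight, so it lifts to an invariant element of $A_{\mathfrak p}$. Lifts $y_1,\dots,y_j$ of a transcendence basis of $\C(W)^T$ are algebraically independent. This proves the first claim.

A non-zero invariant $g\in\mathfrak pA_{\mathfrak p}$ is transcendental over $\C(y_1,\dots,y_j)$, because a relation $\sum P_i(y)g^i=0$ with $P_0\neq0$ would give $P_0(y)=0$ on $W$. If $Z=X$ and $j=c$, there is therefore no such $g$. So each weight space of $A$ either lies in $\mathfrak p$ or meets it trivially. As $A$ is a domain and $\mathfrak p$ is prime, the weights of the second kind form a face of the finitely generated monoid of all weights. Choose a primitive $\lambda$ which is non-negative on this monoid and vanishes exactly on that face. The chart is then $\lambda$-positive and $\mathfrak p$ defines its fixed locus, so $W=X_\lambda$.

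Finally, any $g\in\C(X)^T$ is algebraic over $\pi^*\C(W)$. So $ag$ is integral over $A_0$ for some non-zero $a\in A_0$. By normality $ag\in A$. Its $\lambda$-weight is zero, so $ag\in A_0$ and $g\in\pi^*\C(W)$.
\end{proof}

The next lemma lets us reach every invariant subvariety from one meeting $X_0$, one dimension at a time.

\begin{lemma}\label{lemma:lift}
Let $\lambda\in N$.
\begin{enumerate}
\item[(a)] Let $Z$ be an invariant subvariety whose source $Z_\lambda$ has codimension one. If $Z_\lambda$ has type $(r,j)$, then $Z$ has type $(r+1,j)$.
\item[(b)] Every invariant subvariety $W\subset X^\lambda$ which is not contained in $X_{-\lambda}$ is the source of an invariant subvariety of dimension $\dim W+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel of the action on $Z_\lambda$ contains both $\lambda$ and the kernel of the action on $Z$, and the latter does not contain $\lambda$. So the general orbit in $Z$ has dimension at least $r+1$. The complexity of $Z$ is at least $j$ by Lemma \ref{lemma:complexity}. Since $\dim Z=r+j+1$, both bounds are equalities.

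(b) Let $U=\Spec A$ be a chart of $X$ meeting $W$, and grade $A=\bigoplus A_w$ by $\lambda$-weight. The chart is not $(-\lambda)$-positive and $A$ is a domain, so $A_w\neq0$ for arbitrarily large $w$.

We claim that every $x\in U^\lambda$ is the limit of a point which is not fixed by $\lambda$. Let $\mathfrak m\subset A_0$ be the ideal of $x$. Each $A_w$ is a finite torsion-free $A_0$-module, so by Nakayama's lemma $A/\mathfrak mA$ has non-zero pieces of arbitrarily large weight. As $A$ is finitely generated, some $g$ of positive weight is not nilpotent modulo $\mathfrak mA$. Choose $y\in V(\mathfrak mA)$ with $g(y)\neq0$. If $h$ has negative weight, then $g^ah^b\in\mathfrak m$ for suitable $a,b>0$, so $h(y)=0$. Thus $y$ has limit $x$, proving the claim.

Consider the closed set of points of $U$ with limit in $W\cap U$. By the claim it has an irreducible component $Z\not\subset U^\lambda$ which dominates $W$ under the limit map. This component is invariant and contains the limits of its points, so $Z^\lambda=W\cap U$.

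Suppose $\dim Z>\dim W+1$. Choose a $T$-eigenfunction of positive $\lambda$-weight which is not identically zero on $Z$. It vanishes on $W\cap U$. Replace $Z$ by a component of its zero locus in $Z$ which contains $W\cap U$. This lowers the dimension by one and leaves $Z^\lambda$ unchanged. We repeat until $\dim Z=\dim W+1$ and take the closure in $X$.
\end{proof}

\section{Pseudoeffective cones}\label{section:cones}

Let $\CC_{r,j}\subset H^T_{2r+2j}(X)$ be the cone generated by the invariant subvarieties of type $(r,j)$, so that $\Eff^T_k(X)=\sum_{r+j=k}\CC_{r,j}$. We will identify $\CC_{n,j}$ with $\Eff_j(\Y)$ and then use descending induction on $r$.

We need the localization theorem (see \cite{Br}) in the following form. Fix a primitive $\lambda\in N$ and a splitting $T=\lambda(\C^*)\times T'$. Let $t\in M$ be trivial on $T'$ with $\langle t,\lambda\rangle=1$. For a $T$-space $Z$ we have $H^T_*(Z^\lambda)=H_*^{T'}(Z^\lambda)[t]$.

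Each stratum of $Z\setminus Z^\lambda$ has an invertible eigenfunction of some weight $u$ with $\langle u,\lambda\rangle\neq0$, and this $u$ annihilates its equivariant homology. By the long exact sequences, $H_*^T(Z^\lambda)\to H^T_*(Z)$ becomes an isomorphism once all characters with $\langle u,\lambda\rangle\ne0$ are inverted. These characters act invertibly on Laurent series in $t^{-1}$. We obtain a map
\[ \loc\colon H^T_*(Z)\to H^{T'}_*(Z^\lambda)((t^{-1})) \]
which sends the pushforward of $\beta\in H^{T'}_*(Z^\lambda)[t]$ to $\beta$. It is defined over $\Q$, and it commutes with proper pushforward and restriction to invariant open subsets.

\begin{lemma}\label{lemma:loc}
Let $Z$ be an irreducible $T$-space on which $\lambda$ acts non-trivially. Then $\loc[Z]$ involves only negative powers of $t$. If $Z$ is normal, the coefficient of $t^{-1}$ is $\sum_D[D]/w_D$. Here $D$ runs over the prime divisors contained in $Z^\lambda$, and $w_D\neq0$ is the weight of $\lambda$ on the normal space at a general point of $D$.
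\end{lemma}

\begin{proof}
Let $d=\dim Z$. The coefficient of $t^i$ lies in $H^{T'}_{2d+2i}(Z^\lambda)$. This group is zero for $i\geq0$, and for $i=-1$ it has the divisors $D$ as a basis. To find the coefficient of $[D]$ we may shrink $Z$, so assume that $Z$ is smooth and $Z^\lambda=D$. If $\mathcal N$ is the normal bundle, the self-intersection formula gives
\[ \loc[Z]=\bigl(w_Dt+c_1^{T'}(\mathcal N)\bigr)^{-1}\cap[D], \]
whose leading term is $t^{-1}[D]/w_D$.
\end{proof}

\begin{lemma}\label{lemma:top}
Restriction to $X_0$ is injective on the linear span of $\CC_{n,j}$, and it maps $\CC_{n,j}$ onto $\Eff_j(\Y)$.
\end{lemma}

\begin{proof}
The second claim holds by definition. Write $\Lambda=\{\lambda_1,\dots,\lambda_s\}$ and $U_i=X\setminus(X^{\lambda_1}\cup\dots\cup X^{\lambda_i})$, so that $U_0=X$ and $U_s=X_0$. Let $\alpha$ be in the span of $\CC_{n,j}$, and suppose $\alpha|_{U_i}=0$ for some $i\geq1$. Then $\alpha|_{U_{i-1}}$ is the pushforward of a class $\beta$ on $U_{i-1}^{\lambda_i}$. Localizing with respect to $\lambda_i$ gives $\loc(\alpha|_{U_{i-1}})=\beta$. The right side is a polynomial in $t$, while the left side involves only negative powers by Lemma \ref{lemma:loc}. Hence $\beta=0$ and $\alpha|_{U_{i-1}}=0$. The first claim follows by descending induction on $i$.
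\end{proof}

Let $Z\subset X$ be an invariant subvariety not contained in $X^\lambda$, with normalization $\nu\colon Z'\to Z$. If $Z'_\lambda$ is a divisor $D$, we define the cycle $b_\lambda(Z)=\nu_*D/|w_D|$, which is a positive multiple of $Z_\lambda$. Otherwise we put $b_\lambda(Z)=0$.

A $\lambda$-fixed prime divisor $D\subset Z'$ with $w_D>0$ is the source of $Z'$. Indeed, the associated graded ring at a general point of $D$ has only non-negative $\lambda$-weights, so a chart containing that point is $\lambda$-positive. Likewise $D$ is the sink if $w_D<0$.

Now let $F$ be open and closed in $X^\lambda$. Take the coefficient of $t^{-1}$ in $\loc$, restrict it to $F$, regard it as an element of $H^T_*(F)$ and push it forward to $X$. This defines rational linear maps
\[ \partial_{\lambda,F}\colon H^T_{2d}(X)\to H^T_{2d-2}(X). \]
They annihilate the classes of invariant subvarieties of $X^\lambda$. For any other invariant subvariety, Lemma \ref{lemma:loc} applied to $Z'$ gives
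\begin{equation}\label{eq:boundary}
\partial_{\lambda,F}[Z]=\bigl[b_\lambda(Z)|_F\bigr]-\bigl[b_{-\lambda}(Z)|_F\bigr].
\end{equation}

To control the negative term we use an embedding $X\subset\p(V)$. Let $V=\bigoplus V_a$ be the decomposition into $\lambda$-weight spaces. Choose a Hermitian metric invariant under the compact torus, let $\omega$ be the Fubini--Study form in the hyperplane class, and let
\[ \mu([v])=\sum_a a\,|v_a|^2/|v|^2 \]
be the moment map. If $a_-$ and $a_+$ are the smallest and largest weights occurring in the linear span of $Z$, then $Z_\lambda\subset\p(V_{a_-})$ and $Z_{-\lambda}\subset\p(V_{a_+})$. We have $a_-\leq\mu\leq a_+$ on $Z$, and $\mu<a_+$ on $Z\setminus\p(V_{a_+})$.

\begin{lemma}\label{lemma:estimates}
Let $X\subset\p(V)$, and let $Z$ run over the invariant subvarieties of dimension $d$.
\begin{enumerate}
\item[(a)] For any norm on $H^T_{2d}(X)$ there is a constant $\kappa$ with $\|[Z]\|\leq\kappa\deg Z$.
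\item[(b)] If $Z\not\subset X^\lambda$, then $\deg b_{-\lambda}(Z)\leq\deg Z$.
\item[(c)] For each $a$ there is a linear form $\varphi_{\lambda,a}$ on the span of the classes $[Z]$ such that $\varphi_{\lambda,a}[Z]=\int_{Z\cap\{\mu<a\}}\omega^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $m\gg0$ and a metric on the compact manifold $\p(V)_m$. Every cohomology class of $X_m$ is represented by a closed form on a neighbourhood of $X_m$. So $\|[Z]\|$ is bounded by a constant times the volume of $Z_m$. Cover $(\p^m)^n$ by finitely many compact sets $\Omega$ near which $\EE_m$ is trivial. Over $\Omega$, one trivialization identifies $Z_m$ with $\Omega\times Z$ for all $Z$ at once, and the metric is comparable to a product metric. Hence the volume of $Z_m$ is bounded by a constant times $\int_Z\omega^d=\deg Z$.

(b) Choose a linear form vanishing on $V_{a_+}$ but not on $Z$. Its divisor on $Z'$ has degree $\deg Z$ and contains the sink. The claim follows since $|w_D|\geq1$.

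(c) Consider the Duistermaat--Heckman measure $\mu_*(\omega^d|_Z)$ on $\R$ (see \cite{DH}, \cite{BP}). Up to the sign of $t$, the form $\omega+t\mu$ represents the equivariant hyperplane class for the circle $\lambda(S^1)$. For $i\geq0$ we have
\[ \int_Z(\omega+t\mu)^{d+i}=\binom{d+i}{i}t^i\int_Z\mu^i\omega^d. \]
So the moments of the measure are linear functions of the equivariant class $[Z]$. A compactly supported signed measure is determined by its moments. Hence every linear relation among the classes $[Z]$ also holds among the measures, and in particular among the masses they give to $(-\infty,a)$.
\end{proof}

\begin{proposition}\label{proposition:descent}
Let $0\leq r<n$. Assume that $X$ is projective, or that $c=2$ and $j=1$. If $\overline{\CC}_{r+1,j}$ is rational polyhedral, then so is $\overline{\CC}_{r,j}$. The same holds without closures.
\end{proposition}

\begin{proof}
Assume first that $X\subset\p(V)$. There are finitely many pairs $(\lambda,a)$ where $\lambda\in\Lambda$ and $a$ is a $\lambda$-weight of $V$. Write $\partial_{\lambda,a}$ for $\partial_{\lambda,F}$ with $F=X\cap\p(V_a)$. The form $\varphi_{\lambda,a}$ is non-negative on $\overline{\CC}_{r+1,j}$, so it cuts out a face
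\[ \mathcal F_{\lambda,a}=\overline{\CC}_{r+1,j}\cap\ker\varphi_{\lambda,a}. \]
We claim that
\begin{equation}\label{eq:sandwich}
\CC_{r,j}\ \subset\ \sum_{\lambda,a}\partial_{\lambda,a}(\mathcal F_{\lambda,a})\ \subset\ \overline{\CC}_{r,j}.
\end{equation}

Let $W$ have type $(r,j)$. Since $r<n$, it is fixed by some $\lambda\in\Lambda$. The source and sink of $X$ are disjoint, so after possibly changing the sign of $\lambda$ we have $W\not\subset X_{-\lambda}$. By Lemma \ref{lemma:lift}, $W=Z_\lambda$ for some $Z$ of type $(r+1,j)$. Let $a$ be the weight with $W\subset\p(V_a)$. Then $\mu\geq a$ on $Z$, so $[Z]\in\mathcal F_{\lambda,a}$. The sink of $Z$ does not meet $\p(V_a)$, so by \eqref{eq:boundary} the class $\partial_{\lambda,a}[Z]$ is a positive multiple of $[W]$. This proves the first inclusion.

Now let $\alpha$ be an effective real cycle with components of type $(r+1,j)$. By \eqref{eq:boundary} and Lemma \ref{lemma:lift}(a),
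\[ \partial_{\lambda,a}[\alpha]=[\beta^+]-[\beta^-], \]
where the cycles $\beta^\pm$ are effective with components of type $(r,j)$. A component $Z$ of $\alpha$ contributes to $\beta^-$ only if it is not fixed by $\lambda$ and its sink lies in $\p(V_a)$. In that case $\mu<a$ outside a proper subvariety of $Z$, so $\varphi_{\lambda,a}[Z]=\deg Z$. Lemma \ref{lemma:estimates} therefore gives
\begin{equation}\label{eq:error}
\|[\beta^-]\|\leq\kappa\deg\beta^-\leq\kappa\,\varphi_{\lambda,a}[\alpha].
\end{equation}
If $[\alpha_i]$ converges to $\gamma\in\mathcal F_{\lambda,a}$, then $[\beta_i^-]$ converges to zero. Hence $\partial_{\lambda,a}\gamma=\lim[\beta_i^+]\in\overline{\CC}_{r,j}$. This proves \eqref{eq:sandwich}.

If $\overline{\CC}_{r+1,j}$ is rational polyhedral, so are its faces. The middle term of \eqref{eq:sandwich} is then rational polyhedral, hence closed, hence equal to $\overline{\CC}_{r,j}$. If $\CC_{r+1,j}$ itself is rational polyhedral, every element of $\mathcal F_{\lambda,a}$ is represented by an effective cycle $\alpha$ as above, and $\beta^-=0$ by \eqref{eq:error}. The middle term then equals $\CC_{r,j}$.

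Now let $X$ be complete, $c=2$ and $j=1$. A subvariety of type $(r,1)$ is either the closure of a stratum, or lies in the closure $B$ of a stratum of type $(r,2)$. By Lemma \ref{lemma:complexity}, each of these finitely many $B$ is a source $X_\lambda$. All charts meeting $B$ are $\lambda$-positive, so an invariant subvariety not fixed by $\lambda$ cannot have its sink in $B$. Thus the negative term in \eqref{eq:boundary} vanishes, and $\partial_{\lambda,B}(\CC_{r+1,1})\subset\CC_{r,1}$. By Lemma \ref{lemma:lift}, this image contains the class of every subvariety of $B$ of type $(r,1)$. So $\CC_{r,1}$ is a sum of finitely many rational rays and finitely many rational linear images of $\CC_{r+1,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The arguments below apply both with and without closures.

$(1)\Rightarrow(2)$. The cones $\CC_{r,0}$ are finitely generated by Lemma \ref{lemma:strata}. By Lemma \ref{lemma:complexity} all strata have complexity at most $c$. So a subvariety of complexity $c$ is the closure of a stratum, and the cones $\CC_{r,c}$ are finitely generated as well. For $0<j<c$, Lemma \ref{lemma:top} treats $\CC_{n,j}$, and Proposition \ref{proposition:descent} then treats $\CC_{n-1,j},\dots,\CC_{0,j}$.

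$(2)\Rightarrow(1)$. Restriction to $X_0$ maps $\Eff^T_{n+j}(X)$ onto $\Eff_j(\Y)$.

$(2)\Rightarrow(3)$. Let $P$ be a principal $T$-bundle over a smooth projective toric variety $B$ with torus $T_B$. Line bundles on $B$ can be linearized, so $T_B\times T$ acts on $P$ and on $P\times^TX$. The stabilizer of a point of $B$ acts on the fiber $X$ through $T$. Hence the invariant subvarieties are the varieties $P|_{B'}\times^TZ$, where $B'\subset B$ is an orbit closure and $Z\subset X$ is an invariant subvariety. They generate the effective cones by Lemma \ref{lemma:degenerate}. The class of $P|_{B'}\times^TZ$ is the image of $[Z]$ under the linear map
\[ H_*^T(X)\to H_*^T(P|_{B'}\times X)\simeq H_*(P|_{B'}\times^TX)\to H_*(P\times^TX). \]
As there are finitely many $B'$, each effective cone of $P\times^TX$ is a finite sum of rational linear images of the cones $\Eff_k^T(X)$.

$(3)\Rightarrow(2)$. Let $T\times T$ act on $X$ through $(s,s')\mapsto s/s'$, and put
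\[ X'=(\EE_m\times\EE_m)\times^{T\times T}X,\qquad m\gg0. \]
This has the form $P\times^TX$ over the base $(\p^m)^n\times(\p^m)^n$. Let $h_1,\dots,h_n$ and $h'_1,\dots,h'_n$ be the hyperplane classes. The diagonal of $T\times T$ acts trivially on $X$, so in multi-index notation
\[ H_{2k+4nm}(X')=H_{2k}^{T\times T}(X)=\bigoplus_I h^IH^T_{2k+2|I|}(X). \]
Here $h_i'-h_i$ is a character of $T$, so it acts on the coefficients. By the previous step, the effective cone of $X'$ in this degree consists of the classes
\[ \gamma=\sum_{I,J}h^I(h')^J\alpha_{I,J},\qquad \alpha_{I,J}\in\Eff^T_{k+|I|+|J|}(X). \]

Allow the $\alpha_{I,J}$ to lie in the closed cones, and suppose that $\gamma$ lies in the summand $H^T_{2k}(X)$. We claim that $\alpha_{I,J}=0$ for $(I,J)\neq(0,0)$. Otherwise let $l>0$ be the largest value of $|I|+|J|$ with $\alpha_{I,J}\neq0$. For $|L|=l$, the coefficient of $h^L$ in $\gamma$ is $\sum_{I+J=L}\alpha_{I,J}$, and it vanishes. By Lemma \ref{lemma:estimates}(a), the degree is positive on non-zero elements of the closed cones. So all terms of these sums vanish, a contradiction.

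For $\gamma=0$, the claim shows that the kernel of $(\alpha_{I,J})\mapsto\gamma$ meets the product of the closed cones only in zero. The image of this product is therefore closed, and equals $\PE_{k+2nm}(X')$. Applying the claim again gives
\[ \PE{}^T_k(X)=\PE_{k+2nm}(X')\cap H^T_{2k}(X), \]
and likewise without closures. A rational linear section of a rational polyhedral cone is rational polyhedral.
\end{proof}

\section{$T$-varieties of complexity two}\label{section:two}

We start with a lemma which holds in any complexity. It is close to B\"aker's theorem that good quotients inherit finite generation of the Cox ring \cite{Ba}. We prove directly what we need.

\begin{lemma}\label{lemma:cox}
Assume that $X$ has finitely generated class group and Cox ring, and let $B\subset X$ be an invariant subvariety of complexity $c$. Then $B$ is normal, and it has finitely many invariant prime divisors such that every effective invariant divisor on $B$ is linearly equivalent to an effective divisor supported on them.
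\end{lemma}

\begin{proof}
By Lemma \ref{lemma:degenerate} there is a finitely generated group $\mathcal K$ of invariant divisors mapping onto the class group of $X$. The algebra $\bigoplus_{D\in\mathcal K}H^0(X,\OO(D))$ is finitely generated because the Cox ring is, and $T$ acts on it through $\C(X)$. Choose finitely many generators $g_i\in H^0(X,\OO(D_i))$ which are eigenfunctions. Let $\Delta$ be the union of the supports of the effective invariant divisors $D_i+\ddiv g_i$.

Any effective invariant divisor on $X$ has the form $E=D+\ddiv f$, with $D\in\mathcal K$ and $f$ an eigenfunction. Some monomial $f'$ in the $g_i$ has the same degree $D$ and the same weight as $f$. Then $g=f/f'$ lies in $\C(X)^T$, and $E-\ddiv g$ is effective with support in $\Delta$.

By Lemma \ref{lemma:complexity} we have $B=X_\lambda$, where we take $\lambda=0$ if $B=X$. So $B$ is covered by spectra of the normal rings $A_0$, and we have the retraction $\pi\colon U\to B$. Let $W$ be an effective invariant divisor on $B$. Pull it back to $\pi^{-1}(B_{\mathrm{reg}})$ and let $E$ be the closure in $X$. Choose $g$ as above. By Lemma \ref{lemma:complexity}, $g=\pi^*g_0$ for some $g_0\in\C(B)^T$. Thus the pullback of $W'=W-\ddiv g_0$ is effective with support in $\Delta$.

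Since $\pi$ is surjective, each prime divisor of $B$ is dominated by a component of its pullback. Hence $W'$ is effective, and each of its components is the closure of the image of one of the finitely many components of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:two}(a)]
By Lemma \ref{lemma:degenerate} it suffices to consider an invariant subvariety. It is the closure of $T/K\times Q'$ in a stratum $T/K\times Q$, where $\dim Q\leq2$. There are finitely many subvarieties with $Q'=Q$. Those for which $Q'$ is a point fall into finitely many algebraic equivalence classes by Lemma \ref{lemma:strata}. In the remaining case $Q'$ is a curve and $Q$ is a surface. The subvariety is then an invariant divisor on one of the finitely many invariant subvarieties of complexity two, and Lemma \ref{lemma:cox} applies.
\end{proof}

Now let $X$ be projective, and cover $\Y$ by projective open subsets $Y_1,\dots,Y_s$ as in Lemma \ref{lemma:cover}. The \emph{limit quotient} $Y$ is the normalization of the closure of $\bigcap Y_i$, embedded diagonally in $\prod Y_i$. For its relation to the Chow quotient, see \cite{BHK}.

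\begin{proof}[Proof of Theorem \ref{theorem:two}(b)]
Every curve in $Y$ maps onto a curve in some $Y_i$, and every curve in $Y_i$ has a strict transform in $Y$. So the birational map $p\colon\Y\dashrightarrow Y$ induces a surjection from the curves of $\Y$ to the curves of $Y$. It has finite fibers, and is bijective over the curves meeting $\bigcap Y_i$, which are all but finitely many. Outside a finite subset of $\Y$, the map $p$ is a local isomorphism to $Y_{\mathrm{reg}}$. Removing finitely many points does not change $H_2(Y)$ or $H_2(\Y)$.

By Poincar\'e duality $H_2(Y)=H^2(Y_{\mathrm{reg}})$. Pullback along $p\circ q$, followed by cap product with the fundamental class, gives a linear map $H_2(Y)\to H_2(\Y)$. It sends each curve to a positive combination of the curves above it. So $\Eff_1(\Y)$ is the sum of the image of $\Eff_1(Y)$ and finitely many rational rays.

Conversely, remove finitely many curves from $\Y$ so that exactly one remains above each curve of $Y$. After removing finitely many further points, $p$ becomes an isomorphism onto the complement of a finite subset of $Y$. Restriction to this open set gives a linear map $H_2(\Y)\to H_2(Y)$ sending $\Eff_1(\Y)$ onto $\Eff_1(Y)$. Hence $\PE_1(\Y)$ is rational polyhedral if and only if $\PE_1(Y)$ is.
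\end{proof}

\section{Arrangement varieties}\label{section:arrangement}

\begin{definition}
A $T$-variety of complexity $c$ is an \emph{arrangement variety} if there is a birational map $p\colon\Y\dashrightarrow\p^c$ which contracts no divisor, such that every hypersurface which is the image of two distinct prime divisors is a hyperplane.
\end{definition}

We put no condition on the position of the hyperplanes. So the definition includes both the general arrangement varieties of \cite{HHW} and the special ones of \cite{HW}.

\begin{proof}[Proof of Theorem \ref{theorem:arr}]
By Theorem \ref{theorem:main} and Lemma \ref{lemma:degenerate}, it suffices to show that each $\Eff_j(\Y)$ is finitely generated. Cover $\Y$ by finitely many projective open subsets $Y_i$.

We first show that $p$ restricts to an isomorphism $Y_i\to\p^c$. Let $f\colon\Gamma\to Y_i$ and $g\colon\Gamma\to\p^c$ be the projections from the normalized graph. As $p$ contracts no divisor, every $g$-exceptional divisor is $f$-exceptional. For an ample divisor $A$ on $Y_i$ we can write $f^*A\sim d\,g^*H-E$, where $H$ is a hyperplane, $d>0$ and $E$ is $g$-exceptional. Then $-E$ is $g$-nef and $E$ is $f$-nef, so $E=0$ by the negativity lemma \cite[Lemma 3.39]{KM}. Thus $f$ and $g$ contract the same curves, and $Y_i\simeq\p^c$.

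Let $U\subset\p^c$ be open and affine. Its copies in $Y_i$ and $Y_l$ have affine preimages in $X_0$. As $X$ is separated, these preimages have affine intersection, so $U\cap p(Y_i\cap Y_l)$ is affine. It follows that the complement of $p(Y_i\cap Y_l)$ has pure codimension one. Each of its components has distinct copies in $Y_i$ and $Y_l$, so it is a hyperplane. Let $\mathcal A$ be the finite set of hyperplanes obtained from all pairs $(i,l)$.

Let $Z\subset\Y$ be a subvariety of dimension $j$, and choose $i$ such that $Z$ meets $Y_i$. Let $L$ be the intersection of all members of $\mathcal A$ containing $p(Z)$, and let $L_i\subset\Y$ be the closure of the copy of $L$ in $Y_i$. The subvarieties $p(Z)$ and $L$ lie in the same members of $\mathcal A$, so $Z$ and $L_i$ meet the same open sets $Y_l$. Therefore $Z$ is the full preimage of $p(Z)$ under $L_i\to L$.

Let $X_L=q^{-1}(L_i)$, with its reduced structure. Under the invariant morphism $X_L\to L$, the preimage of $p(Z)$ is $q^{-1}(Z)$, which is irreducible of the expected dimension. Since $L$ is smooth, we can apply positivity of intersection multiplicities \cite[Proposition 7.1]{Fu} to the graph of $(X_L)_m\to L$. As $p(Z)$ is rationally equivalent in $L$ to a multiple of a linear space, we find that $[Z]$ is a positive multiple of
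\[ (p\circ q)^*H^{\dim L-j}\cap[X_L]. \]
This class depends only on $j$, $i$ and $L$, for which there are finitely many choices.
\end{proof}

\section{Examples}\label{section:examples}

\begin{example}[Complexity three]
Let $X$ be the blow-up of $\p^4$ along a smooth quartic surface in a hyperplane, chosen to have infinitely many $(-2)$-curves. This example is due to Tschinkel: $X$ is Fano and $\PE_2(X)$ has infinitely many extremal rays \cite[Example 6.10]{DELV}, see also \cite[Introduction]{CLO}. Scaling the equation of the hyperplane gives a $\C^*$-action of complexity three.

By Lemma \ref{lemma:degenerate}, $\Eff_k(X\times\p^m)=\bigoplus_{i=0}^m\Eff_{k-i}(X)$. So for every $d\geq4$ there is a Fano manifold of dimension $d$ and complexity three whose cones $\PE_k$ are non-polyhedral for all $2\leq k\leq d-2$. The bound on the complexity in Theorem \ref{theorem:two}(a) is therefore optimal.
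\end{example}

\begin{example}[Reductive groups]
The complexity of an action of a connected reductive group is the codimension of a general orbit of a Borel subgroup. We construct a smooth Mori dream space of complexity two under $\mathrm{SL}_2$ whose cone of surfaces is not rational polyhedral.

Choose a smooth plane sextic $f=0$ whose double plane $S$ has Picard number $20$. Such surfaces are dense among K3 surfaces of degree two. Then $S$ has infinite automorphism group \cite{SI}, so $\PE_1(S)$ is not rational polyhedral \cite[Chapter 8, \S4]{Hu}. Let $\iota$ be the covering involution.

Consider the toric $\p^3$-bundle over $\p^2$ with Cox coordinates $s_0,s_1,s_2$ of class $h$, coordinates $x,y,z$ of class $\xi$, and $w$ of class $\xi-3h$. Both $h$ and $\xi$ are nef. The hypersurface
\[ X=\{y^2-xz=f(s)w^2\} \]
is a smooth fourfold with $-K_X=2\xi$ and $\xi^4=18$. Thus $-K_X$ is nef and big, and $X$ is a Mori dream space by \cite{BCHM}. The group $\mathrm{SL}_2$ acts on $(x,y,z)$ through $\mathrm{SO}_3$, and a Borel subgroup acts by
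\[ (x,y,z)\mapsto\bigl(ax,\ y+bx,\ a^{-1}(z+2by+b^2x)\bigr). \]
Over each point of $\p^2$ the set $\{x\neq0\}$ consists of two Borel orbits, given by $w\neq0$ and $w=0$. In particular the complexity is two.

The set $\{x=0,\ w\neq0\}$ is a line bundle over $S$ with fiber coordinate $z$. Its inclusion in $X$ extends to a morphism from the associated $\p^1$-bundle. For a curve $C\subset S$, let $R_C\subset X$ be the image of the ruled surface over $C$. Then $[C]\mapsto[R_C]$ defines a linear map $\Phi\colon N_1(S)\to N_2(X)$ with $\Phi(h)=\xi h$.

The involution $\tau\colon w\mapsto-w$ satisfies $\tau\Phi=\Phi\iota$. It preserves each Borel orbit in $\{x\neq0\}\cup\{w=0\}$. On the complementary line bundle, the torus $b=0$ scales the fibers. Hence every Borel-invariant surface is either $\tau$-invariant or of the form $R_C$.

The element $(x,y,z)\mapsto(z,-y,x)$ of $\mathrm{SO}_3$ moves $R_{C'}$ into $\{z=0\}$. This translate meets $R_C$ only inside $\{x=z=0\}\simeq S$, at the points of $C\cap\iota C'$. If these curves are smooth and transversal, the tangent spaces of the two surfaces are $TC\oplus\C\partial_z$ and $T(\iota C')\oplus\C\partial_x$, so the surfaces are transversal too. By linearity,
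\[ \Phi(\alpha)\cdot\Phi(\beta)=\alpha\cdot\iota\beta\qquad\text{for all }\alpha,\beta\in N_1(S). \]

Define $\Psi\colon N_2(X)\to N_1(S)$ by $\Psi(\gamma)\cdot\iota\beta=\gamma\cdot\Phi(\beta)$. Then $\Psi\Phi=\mathrm{id}$ and $\Psi\tau=\iota\Psi$. For a $\tau$-invariant surface $Z$, the class $\Psi[Z]$ is $\iota$-invariant, hence a multiple of $h$. The multiple is non-negative because $\Psi[Z]\cdot h=[Z]\cdot\xi h\geq0$. By Lemma \ref{lemma:degenerate}, $\Psi$ maps the cone of effective surfaces of $X$ onto $\Eff_1(S)$. So the closure of that cone is not rational polyhedral, either in $N_2(X)$ or in homology.
\end{example}

\begin{example}[The cone of divisors of $X$]
In complexity two, condition (1) concerns only divisors on $\Y$. It cannot be replaced by the same condition on $X$. Let $X$ be the blow-up of $\p^3$ at nine very general points of a plane (compare \cite{HT}). Let $\C^*$ act by fixing this plane and a point $o$ outside it. Let $F$ be the strict transform of the plane, $H$ the hyperplane class, and $E_i$ the exceptional divisors.

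A non-exceptional prime divisor has class $dH-\sum m_iE_i$ with $m_i\leq d$. This equals $dF+\sum(d-m_i)E_i$, so $\Eff_2(X)$ is simplicial. An invariant curve lies in $F$, lies in some $E_i$, or is the strict transform of a line through $o$. In each case its class is that of an effective cycle on $F$. So the isomorphism $H_2(F)\to H_2(X)$ identifies the two cones of curves. As $F$ has infinitely many $(-1)$-curves, $\PE_1(X)$ is not polyhedral.
\end{example}

\begin{example}[Non-projective varieties]
We construct a smooth complete $\C^*$-variety of complexity three which satisfies condition (1) of Theorem \ref{theorem:main} but not condition (2).

Take nine very general points in a plane $\{\ell=0\}\subset\p^3$. Let $f_3$ and $f_4$ be a general cubic and a general quartic through them. The smooth curves $C_1=\{\ell=f_4=0\}$ and $C_2=\{f_3=f_4=0\}$ meet in twelve points, at which $C_2$ is transversal to the plane. Following Hironaka \cite[Appendix B, Example 3.4.1]{Ha}, blow up both curves, taking $C_2$ first near the nine chosen points and $C_1$ first near the other three. We get a smooth complete threefold $B$, and $H^2(B)$ has basis $H,E_1,E_2$.

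The strict transform $F$ of the plane is its blow-up at the nine points. Let $\phi_i$ be the class of a general fiber of $E_i\to C_i$. The nine exceptional curves $e_i\subset F$ all have class $e=\phi_2-\phi_1$ in $B$. Over each of the other three points there is a curve of class $-e$.

Both effective cones $\Eff_1(B)$ and $\Eff_2(B)$ are finitely generated. Indeed, $H$ is nef, and so is the class $G=4H-E_1-E_2$ of the base point free pencil spanned by $f_4$ and $\ell f_3$. The cone $\{H\geq0,\ G\geq0\}$ is generated by $\pm e$, $\phi_1$ and $HG$, so it equals $\Eff_1(B)$. A non-exceptional prime divisor has class $dH-m_1E_1-m_2E_2$ with $m_i\geq0$, and intersecting with $HG$ gives $d\geq m_1+3m_2$. So $\Eff_2(B)$ is generated by $E_1$, $E_2$, $H-E_1$ and $3H-E_2$.

Let $X$ be the blow-up of $B\times\p^1$ along $F\times\{0\}$, with $\C^*$ acting on the second factor. Its orbit space is $B$ with $F$ replaced by two copies $F^+$ and $F^-$. If $p\colon\Y\to B$ is the projection, then
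\[ \Eff_j(\Y)=p^*\Eff_j(B)+\Eff_j(F^+)+\Eff_j(F^-), \]
where we omit the pushforward maps. For $j=2$ this is finitely generated. For $j=1$, the relation $e_i^++e_i^-=p^*e$ shows that the cone contains the classes $-e_i^\pm$. So it is generated by $p^*\Eff_1(B)$, the classes $e_i^\pm$ and their negatives, and the pullbacks of a line to $F^\pm$. Thus (1) holds.

On the other hand, the fixed locus of $X$ has a component isomorphic to $F$. By Lemma \ref{lemma:loc}, the constant term of $\loc$ along this component maps $\Eff^T_1(X)$ onto $\Eff_1(F)$. As $\PE_1(F)$ is not polyhedral, (2) fails. We do not know whether (1) implies polyhedrality of the ordinary cones of a complete non-projective $T$-variety when $c\geq3$.
\end{example}

\end{document}
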